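\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[]{The time needed for state transfer among large sets of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pretty good state transfer allows a continuous-time quantum walk to send a state to any one of $N$ vertices, the recipient being selected by the waiting time. We determine how long this must take. For real symmetric Hamiltonians of norm one, and any fixed success probability strictly between $1/2$ and $1$, the optimal time is $N^{(1/2+o(1))\log_2\log_2N}$. After normalization, simple graphs attain this bound. Linear time suffices for probability $1/2$, and also for complex Hamiltonians. For every $N$ we find the exact exponent with which the optimal time depends on the error.
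\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite weighted graph, given by a real symmetric matrix $A$ with rows and columns indexed by $V(X)$. We allow loops and negative weights, so $A$ may be the adjacency matrix or the Laplacian of a simple graph. The continuous-time quantum walk on $X$ has transition matrix $U(t)=\exp(-\im tA)$. Started at a vertex $a$, it is found at the vertex $b$ at time $t$ with probability $\abs{U(t)_{b,a}}^2$. There is {\it perfect state transfer} from $a$ to $b$ if this probability takes the value $1$, and {\it pretty good state transfer} (PGST) if its supremum is $1$. The second relation partitions $V(X)$ into {\it PGST-equivalence classes}.

For routing, a sender must be able to choose among several recipients. Kay \cite{K} proved that perfect state transfer offers no such choice: when $A$ is real, it links a vertex to at most one other vertex. Two ways around this obstruction are known within the same model. One is to use complex Hermitian matrices, which break time-reversal symmetry \cite{ZFK} and can have perfect state transfer between all pairs of vertices \cite{CFG,CGK}. The other is to keep $A$ real and accept a small error. Cameron et al.\ \cite{CFG} found real weighted graphs with pretty good state transfer between all pairs of vertices. Among simple graphs, Pal and Bhattacharjya \cite{PB} found a PGST-equivalence class of size $4$, and Chan and Sin \cite{CS} found classes of size $2^k$, for every $k$, in cartesian products of paths.

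The proof in \cite{CS} rests on Kronecker's approximation theorem and gives no estimate of the waiting time. This is a long-standing concern about pretty good state transfer; see \cite{G} and the final remarks of \cite{BCGS}. For a pair of vertices in a spin chain, Kay \cite{K2} and Serra, Ferr\'on and Osenda \cite{SFO} have related the waiting time to the number of rationally independent eigenvalues. Ballif, Tamon and Tucker \cite{BTT} design weighted graphs with explicit time bounds for transfer between pairs. One may ask whether a well-designed real graph can route efficiently among many vertices. We show that it cannot, however large the graph is and however its weights are chosen.

An {\it $(N,\eps)$-scheme} consists of a weighted graph, a vertex $a$, distinct vertices $b_1,\dots,b_N$, one of which may be $a$, and times $t_1,\dots,t_N\ge0$ such that
\begin{equation*}
\abs{U(t_j)_{b_j,a}}^2\ge 1-\eps\qquad(j=1,\dots,N).
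\end{equation*}
Its {\it duration} is $\norm{A}\max_jt_j$, where $\norm A$ is the operator norm. The duration is unchanged when $A$ is rescaled. Let $T(N,\eps)$ be the infimum of the durations of all $(N,\eps)$-schemes. A PGST-equivalence class of size $N$ provides an $(N,\eps)$-scheme for every $\eps>0$. Logarithms are to base $2$ throughout. Our main result is as follows.

\begin{theorem}\label{main}
Let $N\ge2$ and $k=\lceil\log N\rceil$.
\begin{enumerate}
\item Given $0<\eps_0<\frac12$ and $\zeta>0$, there is a constant $c>0$, depending only on $\eps_0$ and $\zeta$, such that
\begin{equation*}
T(N,\eps)\ge c\,k^{(1/2-\zeta)k}\,\eps^{-(k-1)/2}\qquad\text{for all }0<\eps\le\eps_0.
\end{equation*}
\item For all $0<\eps\le\frac12$ we have
\begin{equation*}
T(N,\eps)\le 5\,(20k)^{(k-1)/2}\,\eps^{-(k-1)/2}.
\end{equation*}
This bound is achieved by the adjacency matrix of a connected simple graph with a PGST-equivalence class of size $2^k$, and any vertex of the class may be the sender.
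\end{enumerate}
\end{theorem}

In particular, for fixed $0<\eps<\frac12$,
\begin{equation*}
T(N,\eps)=N^{(1/2+o(1))\log\log N}\qquad(N\to\infty),
\end{equation*}
which exceeds every power of $N$. We know of no earlier lower bound that is superlinear in $N$. For fixed $N$ and $\eps\to0$, the theorem shows that $T(N,\eps)$ has order exactly $\eps^{-(k-1)/2}$. This is unbounded precisely when $N\ge3$, so Kay's theorem is the limiting case.

As in Kay's argument, we start from the fact that $2t_j$ is an approximate return time to $a$. Sums of the numbers $2t_j$ are then return times of lower quality. The vertex at which the walk is found behaves like a residue modulo $2$ in $\Z^k$, and this forces the number of distinct sums to grow as it would in dimension $k$. All the sums must fit into a short interval. In Section~\ref{return} we count the sums for which the return probability stays close to $1$, which gives the power of $\eps$. The factor $k^{k/2}$ comes from sums whose return probability is nearly as small as a power of $1/N$. We count these in Section~\ref{lower}, by means of an entropy inequality proved in Section~\ref{growth}. Section~\ref{upper} contains the examples and completes the proof of Theorem~\ref{main}.

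In Section~\ref{half} we show that both hypotheses of the lower bound are needed. Linear duration is possible when $\eps=\frac12$, and for complex Hermitian matrices it is possible even when $\eps=0$.

\section{Notation and background results}\label{background}

Fix an $(N,\eps)$-scheme, and let $e_v$ denote the characteristic vector of a vertex $v$. Write the spectral decomposition of $A$ as $\sum_\theta\theta E_\theta$, and let $\Phi_a$ be the set of eigenvalues with $E_\theta e_a\neq0$. For $\theta\in\Phi_a$ put
\begin{equation*}
\mu(\theta)=(E_\theta)_{a,a},\qquad \beta_j(\theta)=\frac{(E_\theta)_{b_j,a}}{(E_\theta)_{a,a}}.
\end{equation*}
Then $\mu$ is a probability measure on $\Phi_a$, and the functions $\beta_j$ are real. We write $\E_\mu$ for expectation with respect to $\mu$, and $\E_{x\in S}$ for the average over a finite set $S$. Thus
\begin{equation}\label{amplitudes}
U(t)_{a,a}=\E_\mu e^{-\im t\theta},\qquad U(t)_{b_j,a}=\E_\mu\,\beta_j(\theta)e^{-\im t\theta}.
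\end{equation}
For any $f:\Phi_a\to\C$, the vector $\sum_\theta f(\theta)E_\theta e_a$ has squared norm $\E_\mu\abs f^2$ and $b_j$-entry $\E_\mu\beta_jf$. Hence
\begin{equation}\label{bessel}
\sum_{j=1}^N\abs{\E_\mu\beta_jf}^2\le\E_\mu\abs f^2.
\end{equation}
Taking $f=\beta_j$ gives $\E_\mu\beta_j^2\le1$.

We measure how far $t$ is from being a return time by
\begin{equation*}
d(t)=\min_{\abs\omega=1}\norm{U(t)e_a-\omega e_a}=\bigl(2-2\abs{U(t)_{a,a}}\bigr)^{1/2}.
\end{equation*}
The next lemma is the approximate form of Kay's observation that transfer at time $t$ gives a revival at time $2t$; see \cite{K,K2}.

\begin{lemma}\label{distance}
We have $d(-t)=d(t)$, $d(s+t)\le d(s)+d(t)$ and $d(t)\le\norm A\abs t$. Moreover,
\begin{equation*}
d(2t_j)\le3\sqrt\eps,\qquad d(t_i-t_j)\ge\sqrt2-3\sqrt\eps\quad(i\ne j).
\end{equation*}
\end{lemma}
\begin{proof}
The formula $\min_{\abs\omega=1}\norm{x-\omega y}$ defines a unitarily invariant pseudometric on unit vectors, in which $U(s)e_a$ and $U(t)e_a$ are at distance $d(s-t)$. This and the inequality $\norm{U(t)-I}\le\norm A\abs t$ give the first three assertions. The vector $U(t_j)e_a$ is within $(2-2\sqrt{1-\eps})^{1/2}\le\sqrt{2\eps}$ of $e_{b_j}$. So is its complex conjugate, which is $U(-t_j)e_a$ because $A$ is real. Since $e_{b_i}$ and $e_{b_j}$ are at distance $\sqrt2$, the rest follows from the triangle inequality.
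\end{proof}

All our random variables take finitely many values. We use $\HH$, $\II$ and $\DD$ for Shannon entropy, mutual information and relative entropy, and refer to \cite[Chapter 2]{CT} for the chain rules and for the nonnegativity of these quantities. The following three lemmas are standard in substance.

\begin{lemma}\label{dominated}
Let $V$ and $W$ be random variables, and suppose that
\begin{equation*}
\PP(V=v,\,W=w)\le2^\gamma p(v)p'(w)
\end{equation*}
for all $v,w$, where $p$ and $p'$ are probability distributions. Then $\II(V;W)\le\gamma$. If also $p(v)\le2^{-h}$ for all $v$, then $\HH(V\mid W)\ge h-\gamma$.
\end{lemma}
\begin{proof}
The relative entropy of $(V,W)$ with respect to $p\times p'$ is at most $\gamma$, and it equals $\II(V;W)+\DD(V\|p)+\DD(W\|p')$. For the second assertion,
\begin{equation*}
\HH(V,W)\ge h-\gamma-\E\log p'(W)\ge h-\gamma+\HH(W).\qedhere
\end{equation*}
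\end{proof}

\begin{lemma}\label{box}
Let $\mathcal E$ be an event determined by independent random variables $W,V_1,\dots,V_R$. Replace each $V_i$ by two independent copies, keeping a single $W$. The probability that $\mathcal E$ holds for all $2^R$ choices of copies is at least $\PP(\mathcal E)^{2^R}$.
\end{lemma}
\begin{proof}
Double the variables one at a time. At each step, condition on all the other variables. By the Cauchy--Schwarz inequality, the new probability is at least the square of the previous one.
\end{proof}

The last lemma produces concentration by a controlled change of measure. Its proof is the variational argument of mean-field theory; see \cite{E} for related decompositions of measures.

\begin{lemma}\label{gibbs}
Let $\mu_0$ be a probability measure on a finite set $\Lambda$, let $v$ map $\Lambda$ into the ball of radius $3$ about the origin in a real inner product space, and let $\tau>0$. There is a probability measure $\nu\le2^{36\tau}\mu_0$ such that, with $m=\E_\nu v$,
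\begin{equation*}
\nu\{\theta:\langle v(\theta)-m,w\rangle\ge\delta\}\le2^{-\tau\delta^2}
\end{equation*}
whenever $\delta>0$ and $\norm w\le1$.
\end{lemma}
\begin{proof}
Let $\nu$ maximize $\Psi(\nu')=\tau\norm{\E_{\nu'}v}^2-\DD(\nu'\|\mu_0)$ among probability measures on the support of $\mu_0$, and put $m=\E_\nu v$. Let $\nu^*$ be the probability measure proportional to $2^{2\tau\langle v,m\rangle}\mu_0$. Expanding the definitions gives
\begin{equation*}
\Psi(\nu')=C+\tau\norm{\E_{\nu'}v-m}^2-\DD(\nu'\|\nu^*),
\end{equation*}
with $C$ independent of $\nu'$. Hence $\Psi(\nu)=C-\DD(\nu\|\nu^*)$ and $\Psi(\nu^*)\ge C$. By maximality, $\nu=\nu^*$ and $C=\Psi(\nu)$. The bound on $\nu$ follows from $\abs{\langle v,m\rangle}\le9$. Maximality also gives $\tau\norm{\E_{\nu'}v-m}^2\le\DD(\nu'\|\nu)$ for all $\nu'$. If the set $S$ in the statement has positive measure, take $\nu'$ to be $\nu$ conditioned on $S$. We obtain $\tau\delta^2\le-\log\nu(S)$.
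\end{proof}

\section{Large sets of approximate return times}\label{return}

In this section we consider an $(N,\eps)$-scheme with $N\ge2$, $\eps>0$, $\norm A=1$ and all $t_j$ in $[0,T]$. We put $k=\lceil\log N\rceil$ and $\delta=3\sqrt\eps$. Our first step is to pass from $N$ times to $2^k$ times.

\begin{lemma}\label{greedy}
Suppose $k\delta\le\frac14$. There is a set $S\subseteq[0,kT]$ of size $2^k$ such that $d(2s)\le k\delta$ for all $s\in S$, and $d(s-s')\ge\frac14$ for distinct $s,s'\in S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{distance}, $d(t_i-t_j)\ge1$ for $i\ne j$. So for each real $s$ there is at most one $j$ with $d(t_j-s)<\frac12$. As $2^{k-1}<N$, we may choose $u_1,\dots,u_k$ successively from the $t_j$ so that $d(u_l-s)\ge\frac12$ for every subset sum $s$ of $u_1,\dots,u_{l-1}$, including the empty sum.

Let $S$ be the set of subset sums of $u_1,\dots,u_k$. Then $d(2s)\le k\delta$ on $S$. Up to sign, the difference between the sums over two distinct subsets has the form
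\begin{equation*}
u_l+\sum_{i<l}c_iu_i=\Bigl(u_l-\sum_{i:\,c_i\ne0}u_i\Bigr)+\sum_{i:\,c_i=1}2u_i,\qquad c_i\in\{0,\pm1\}.
\end{equation*}
The value of $d$ at this number is at least $\frac12-k\delta\ge\frac14$.
\end{proof}

\begin{lemma}\label{digits}
Let $0<\rho\le\frac18$. There is a nonempty finite set $Y\subseteq[0,kT/\sqrt\eps]$ with
\begin{equation*}
\abs Y\ge\Bigl(\frac{\rho}{24\sqrt\eps}\Bigr)^k
\end{equation*}
such that $d(2y)\le\rho$ for all $y\in Y$, and distinct elements of $Y$ differ by at least $\frac18$.
\end{lemma}
\begin{proof}
Let $m$ be the largest integer with $2^m\delta\le\rho/2$. Then $2^{m-1}>\rho/(24\sqrt\eps)$, so if $m\le0$ we may take $Y=\{0\}$.

Suppose $m\ge1$, so that $\delta\le\rho/4$. For $0\le l<m$, let $S_l$ be the set $S$ of Lemma~\ref{greedy} if $l<m-\lceil\log k\rceil$, and let $S_l=\{t_1,\dots,t_N\}$ otherwise. The first case arises only if $2^m\ge2k$, and then $k\delta\le\frac14$ as required. In both cases, $d(s-s')\ge\frac14$ for distinct $s,s'\in S_l$.

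Let $Y$ consist of the numbers $y=\sum_{l<m}2^ls_l$ with $s_l\in S_l$. They lie in $[0,2^mkT]$, and $2^m\le1/\sqrt\eps$. Also
\begin{equation}\label{digitsum}
d(2y)\le\sum_{l<m}2^ld(2s_l)\le2^{m-\lceil\log k\rceil}k\delta+2^m\delta\le\rho.
\end{equation}
Suppose that $y$ and $y'$ come from sequences which first differ at the index $l$. Then
\begin{equation*}
2^{-l}(y-y')=(s_l-s'_l)+\sum_{i>l}2^{i-l-1}(2s_i-2s'_i).
\end{equation*}
By \eqref{digitsum}, the value of $d$ at the last sum is at most $\rho$. Therefore
\begin{equation*}
\abs{y-y'}\ge d\bigl(2^{-l}(y-y')\bigr)\ge\tfrac14-\rho\ge\tfrac18.
\end{equation*}
In particular, $\abs Y=\prod_l\abs{S_l}\ge2^{km-\lceil\log k\rceil}\ge2^{k(m-1)}$.
\end{proof}

Lemma~\ref{digits} already gives the correct power of $\eps$ in Theorem~\ref{main}. For fixed $\eps$, however, it gives at most a polynomial bound in $N$, and for $\eps$ near $\frac12$ it gives nothing.

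\section{Growth of sums of independent integers}\label{growth}

This section does not involve quantum walks. As motivation, suppose that $P$ and $Q$ are independent random vectors in $\Z^k$, and that $P$ is uniformly distributed modulo $2$. Then $P+Q$ and $P-Q$ share $k$ bits of information, namely their residue modulo $2$, and so
\begin{equation*}
\HH(P+Q)+\HH(P-Q)\ge\HH(P)+\HH(Q)+k.
\end{equation*}
Thus doubling the number of summands gains $k/2$ bits. The principle that entropy modulo $2$ forces the entropy of sums to grow comes from the work of Green, Manners and Tao \cite{GMT}. We need a version in $\Z$ that retains the constant $\frac12$. In it, reduction modulo $2$ is replaced by a short list of candidates for a summand, and the list is only known to be correct on an event of small probability.

\begin{lemma}\label{entropy}
Let $r\ge4$ be an integer and let $n=r^22^r+1$. There is a constant $C(r)$ with the following property. Let $B$ and $Z$ be finite sets of integers, with $B$ nonempty. For each $t\in\Z$ let $L(t)$ be a subset of $B$ with $\abs{L(t)}\le2^{-\kappa}\abs B$. Let $u_1,\dots,u_n,y_1,\dots,y_n$ be independent integer random variables such that each $u_i$ is uniform on $B$, and no $y_i$ takes any value with probability greater than $2^{-h}$. Put $s=\sum_i(u_i+y_i)$. If the event
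\begin{equation}\label{event}
s\in Z\quad\text{and}\quad u_i\in L(2s-u_i)\ \text{ for }i=1,\dots,n
\end{equation}
has probability at least $2^{-\ell}$, where $\ell\ge1$, then
\begin{equation*}
\log\abs Z\ge h+\Bigl(\frac r2-2\Bigr)\kappa-C(r)\ell.
\end{equation*}
\end{lemma}
\begin{proof}
Put $R=2^r$ and $D=\log\abs Z-h+\ell+1$. Let $s_j=\sum_{i\le j}(u_i+y_i)$, and let $p_j$ be its distribution. Every value of $p_j$ is at most $2^{-h}$, so $2^{-\ell}\le2^{-h}\abs Z$ and $D\ge1$. This settles the case $\kappa\le0$, and we assume $\kappa>0$.

\smallskip
{\it Step 1: choosing a block of summands.}
The probability that $s\in Z$ and $p_n(s)<2^{-\ell-1}/\abs Z$ is at most $2^{-\ell-1}$. So with probability at least $2^{-\ell-1}$, the event \eqref{event} holds and $p_1(s_1)/p_n(s_n)\le2^D$. This ratio is the product of the $r^2$ ratios $p_j(s_j)/p_{j+R}(s_{j+R})$ with $j=1,1+R,\dots,n-R$. We may therefore fix $j$ so that the event $\mathcal E$, on which \eqref{event} holds and
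\begin{equation}\label{ratio}
p_j(s_j)\le2^{D/r^2}p_{j+R}(s_{j+R}),
\end{equation}
has probability at least $2^{-\ell-1}/r^2$. Let $I=\{j+1,\dots,j+R\}$.

\smallskip
{\it Step 2: doubling the block.}
For $i\in I$, replace $(u_i,y_i)$ by two independent copies $(u_i^0,y_i^0)$ and $(u_i^1,y_i^1)$. Let $\Omega$ be the tuple of these $4R$ variables. For $\sigma\in\{0,1\}^I$, let $s^\sigma$ and $s^\sigma_{j+R}$ be the values of $s$ and $s_{j+R}$ when copy $\sigma_i$ is used at each $i\in I$. Let $q$ be the probability that $\mathcal E$ holds for every $\sigma$. By Lemma~\ref{box},
\begin{equation}\label{q}
\log(1/q)\le2^R(\ell+1+2\log r).
\end{equation}
For the rest of the proof we condition on this event, and all entropies refer to the conditioned distribution. The symbols $p_1,\dots,p_n$ still denote the original distributions. Put
\begin{equation*}
\gamma=D/r^2+\log(1/q).
\end{equation*}

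We claim that
\begin{equation}\label{forget}
\II(s^\sigma;\Omega)\le\gamma\qquad\text{for every }\sigma.
\end{equation}
Let $V$ be the sum of the $u_i+y_i$ with $i>j+R$, and let $p_V$ and $p_\Omega$ be the original distributions of $V$ and $\Omega$. A value $(x,v,\omega)$ of $(s^\sigma_{j+R},V,\Omega)$ determines the value $x'$ of $s_j$, and its conditioned probability is at most $q^{-1}p_j(x')p_V(v)p_\Omega(\omega)$. If this conditioned probability is nonzero then \eqref{ratio} applies, so it is at most $2^\gamma p_{j+R}(x)p_V(v)p_\Omega(\omega)$. Summing over the pairs $(x,v)$ with a given sum, we find that the distribution of $(s^\sigma,\Omega)$ is at most $2^\gamma p_n\times p_\Omega$. Now \eqref{forget} follows from Lemma~\ref{dominated}.

\smallskip
{\it Step 3: sums and differences.}
For $i\in I$ let $\Delta_i=(u_i^1+y_i^1)-(u_i^0+y_i^0)$. A {\it signed sum} on a nonempty set $I'\subseteq I$ is a variable $\sum_{i\in I'}\pm\Delta_i$, with the signs fixed. We claim that if $P$ and $Q$ are signed sums on disjoint sets, then
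\begin{equation}\label{butterfly}
\HH(P+Q)+\HH(P-Q)\ge\HH(P)+\HH(Q)+\kappa-4\gamma.
\end{equation}
Choose an index $i$ occurring in $P$, and choose $c\in\{0,1\}$ so that $u=u_i^c$ has coefficient $-1$ in $P$. Let $\Omega'$ be $\Omega$ with $u$ omitted. Since $i$ does not occur in $Q$, there are $\sigma,\sigma'$ with $\sigma_i=c$ and $s^{\sigma'}-s^\sigma=Q$. Put $S=P+Q$, $S'=P-Q$ and
\begin{equation*}
W=S+2s^\sigma=S'+2s^{\sigma'}.
\end{equation*}
The variable $S+u$ is a function of $\Omega'$, so $W$ and $\Omega'$ determine $2s^\sigma-u$. As $u\in L(2s^\sigma-u)$, we have $\HH(u\mid W,\Omega')\le\log\abs B-\kappa$. On the other hand, the distribution of $\Omega$ is at most $2^\gamma p_\Omega$, so Lemma~\ref{dominated} gives $\HH(u\mid\Omega')\ge\log\abs B-\gamma$. Hence
\begin{equation*}
\II(W;\Omega)\ge\II(W;u\mid\Omega')\ge\kappa-\gamma.
\end{equation*}
Since $S$ is a function of $\Omega$, \eqref{forget} gives
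\begin{equation*}
\II(W;\Omega\mid S)=\II(s^\sigma;\Omega\mid S)\le\II(s^\sigma;\Omega)\le\gamma,
\end{equation*}
and in the same way $\II(W;\Omega\mid S')\le\gamma$. Consequently
\begin{align*}
\kappa-\gamma\le\II(W;\Omega)&=\II(W;S)+\II(W;\Omega\mid S)\\
&\le\II(S';S)+\II(W;S\mid S')+\gamma\le\II(S';S)+2\gamma.
\end{align*}
The pairs $(S,S')$ and $(P,Q)$ determine each other, and $\II(P;Q)\le\gamma$ by Lemma~\ref{dominated}. So
\begin{equation*}
\HH(S)+\HH(S')=\HH(P,Q)+\II(S;S')\ge\HH(P)+\HH(Q)-\gamma+(\kappa-3\gamma),
\end{equation*}
which is \eqref{butterfly}.

\smallskip
{\it Step 4: iteration.}
No value of $\Delta_i$ has probability greater than $2^{\gamma-h}$, so $\HH(\Delta_i)\ge h-\gamma$. By \eqref{butterfly} and induction on $l$, every subset of $I$ of size $2^l$ carries a signed sum of entropy at least $h-\gamma+\frac l2(\kappa-4\gamma)$. Let $P$ be such a sum on $I$ itself, and write $P=s^{\sigma'}-s^\sigma$. Since $s^{\sigma'}\in Z$, we get from \eqref{forget} that
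\begin{equation*}
\HH(P)=\HH(P\mid s^\sigma)+\II(P;s^\sigma)\le\log\abs Z+\gamma.
\end{equation*}
It follows that $D\ge\log\abs Z-h\ge r\kappa/2-(2r+2)\gamma$. As $(2r+2)/r^2\le4/r$, this yields
\begin{equation*}
(1+4/r)D\ge r\kappa/2-(2r+2)\log(1/q).
\end{equation*}
Thus $D\ge(r/2-2)\kappa-(2r+2)\log(1/q)$, and \eqref{q} completes the proof.
\end{proof}

\section{No state transfer among many vertices in polynomial time}\label{lower}

We now return to quantum walks, and consider schemes with integer times. No bound on $\norm A$ is needed in this section.

\begin{proposition}\label{integer}
Given $0<\eta<\frac12$ and $\zeta>0$, there is $c>0$ such that the following holds for all $N\ge2$, with $k=\lceil\log N\rceil$. Suppose that the times of an $(N,\frac12-\eta)$-scheme are integers in $[0,T]$. Let $Y$ be a nonempty set of integers in $[0,T]$ such that $\abs{U(2y)_{a,a}}\ge1-\eta/4$ for all $y\in Y$. Then
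\begin{equation*}
T\ge c\,\abs Y\,k^{(1/2-\zeta)k}.
\end{equation*}
\end{proposition}

We keep these hypotheses throughout the section. The times $t_j$ are distinct, since two vertices cannot both have probability greater than $\frac12$ at the same time. Fix an integer $r\ge7$ so large that, with $n=r^22^r+1$,
\begin{equation}\label{choice}
\frac{r/2-3}{\log(4n)}>\frac12-\zeta.
\end{equation}
The constants $C_1$ and $C_2$, and those implied by $O(\cdot)$, depend only on $\eta$ and $r$.

\subsection{Changing the spectral measure}

For a probability measure $\nu$ on $\Phi_a$, we define the analogues of \eqref{amplitudes},
\begin{equation*}
\phi(t)=\E_\nu e^{-\im t\theta},\qquad g_j(t)=\E_\nu\,\beta_j(\theta)e^{-\im t\theta}.
\end{equation*}
When $g_j(t_j)\ne0$ we also put
\begin{equation*}
c_j=\phi(2t_j)/g_j(t_j),\qquad f_j(\theta)=e^{-2\im t_j\theta}-c_j\beta_j(\theta)e^{-\im t_j\theta}.
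\end{equation*}
Then $\E_\nu f_j=0$, and for every $s$,
\begin{equation}\label{error}
\E_\nu\, f_j(\theta)e^{-2\im(s-t_j)\theta}=\phi(2s)-c_jg_j(2s-t_j).
\end{equation}
We shall choose $\nu$ so that this difference is usually small compared with $\phi(2s)$. Then a return at time $2s$ forces $g_j(2s-t_j)$ to be large, and this will supply the lists in Lemma~\ref{entropy}.

\begin{lemma}\label{regular}
For every $\lambda\ge1$ there are a probability measure $\nu\le2^{C_1\lambda}\mu$ and a set $J\subseteq\{1,\dots,N\}$, with $\abs J\ge\eta N/4$, such that the following hold.
\begin{enumerate}
\item[(a)] $\E_{y\in Y}\abs{\phi(2y)}^2\ge\frac14$.
\item[(b)] For $j\in J$ we have $\abs{\phi(2t_j)}\ge\eta/2$ and $\abs{g_j(t_j)}\ge\frac14$. In particular, $\abs{c_j}\le4$.
\item[(c)] Put
\begin{equation*}
K(\theta,\theta')=\E_{j\in J}\,e^{-2\im t_j(\theta-\theta')},\qquad
\Gamma(\theta,\theta')=\E_{j\in J}\,f_j(\theta)\overline{f_j(\theta')},
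\end{equation*}
and let $\mathcal B$ be the set of pairs $(\theta,\theta')$ at which $\abs K<\eta^2/8$ or $\abs\Gamma>\eta^2/(256n)$. Then $\E_{\nu\times\nu}\,(1+\abs\Gamma)1_{\mathcal B}\le2^{-\lambda}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $F=\frac12+\eta$. By \eqref{amplitudes}, we can multiply $e^{-\im t_j\theta}$ and $e^{-2\im y\theta}$ by constants of modulus one to obtain functions $\psi_j$ and $\chi_y$ such that $\E_\mu\beta_j\psi_j\ge\sqrt F$ and $\E_\mu\chi_y\ge1-\eta/4$. Define
\begin{equation*}
\xi_j=2\sqrt F\,\beta_j\re\psi_j-F\beta_j^2,\qquad G=\E_{j\le N}\,\xi_j-\E_{y\in Y}(1-\re\chi_y).
\end{equation*}
Because $\beta_j$ is real, we have $\xi_j\le(\re\psi_j)^2\le1$ and $\E_\mu\xi_j\ge2F-F=F$. Thus $G\le1$ and $\E_\mu G\ge\frac12+3\eta/4$, so the set
\begin{equation*}
\Lambda=\{\theta\in\Phi_a: G(\theta)\ge\tfrac12+\eta/2\}
\end{equation*}
has $\mu(\Lambda)\ge\eta/4$. At every point of $\Lambda$ we have
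\begin{equation}\label{pointwise}
\E_{y\in Y}\re\chi_y\ge\tfrac12,\qquad \E_{j\le N}\,\xi_j\ge\tfrac12+\eta/2,\qquad\E_{j\le N}\,\beta_j^2\le8.
\end{equation}
The third inequality follows from the second: if $x^2=\E_{j\le N}\beta_j^2$ with $x\ge0$, then $2\sqrt Fx-Fx^2\ge0$, whence $x^2\le4/F$.

Give $\C^{2N}$ the norm whose square is $1/N$ times the usual one, and regard it as a real inner product space. For $\theta\in\Lambda$, the vector
\begin{equation*}
v(\theta)=\bigl(e^{-2\im t_j\theta},\ \beta_j(\theta)e^{-\im t_j\theta}\bigr)_{j\le N}
\end{equation*}
has norm at most $3$. Let $\nu$ be given by Lemma~\ref{gibbs}, with $\mu_0$ equal to $\mu$ conditioned on $\Lambda$, and with $\tau$ to be specified below. Then $\nu$ is supported on $\Lambda$ and $\nu\le(4/\eta)2^{36\tau}\mu$.

The first inequality in \eqref{pointwise} gives $\E_{y\in Y}\abs{\phi(2y)}\ge\frac12$, and (a) follows. Let $J$ be the set of $j$ with $\E_\nu\xi_j\ge\frac12+\eta/4$. The second inequality in \eqref{pointwise} and the bound $\xi_j\le1$ give $\abs J\ge\eta N/4$. Part (b) holds because
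\begin{equation*}
\E_\nu\xi_j\le\E_\nu(\re\psi_j)^2\le\frac{1+\abs{\phi(2t_j)}}2
\qquad\text{and}\qquad\E_\nu\xi_j\le2\abs{g_j(t_j)}.
\end{equation*}

For (c), give $\C^J$ the Hermitian inner product $\E_{j\in J}x_j\overline{x'_j}$. Let $w(\theta)$ be either $(e^{-2\im t_j\theta})_{j\in J}$ or $(f_j(\theta))_{j\in J}$, so that $\langle w(\theta),w(\theta')\rangle$ is $K$ or $\Gamma$ respectively. Since $\abs{c_j}\le4$ and $\abs J\ge\eta N/4$, the vector $w(\theta)$ is the image of $v(\theta)$ under a linear map of norm at most $M=\sqrt{68/\eta}$. With $w_0=\E_\nu w$ we have
\begin{equation}\label{kernel}
\langle w(\theta),w(\theta')\rangle-\norm{w_0}^2=\langle w(\theta)-w_0,w(\theta')\rangle+\langle w_0,w(\theta')-w_0\rangle.
\end{equation}
For fixed $\theta'\in\Lambda$, the real and imaginary parts of the first term on the right are real linear functionals of $v(\theta)-\E_\nu v$, of norm at most $3M^2$. The same is true of the second term, with $\theta'$ in place of $\theta$. Put $\delta=\eta^2/(256n)$. Applying Lemma~\ref{gibbs} to these four functionals and their negatives, we see that \eqref{kernel} has modulus at most $\delta$ outside a set of $(\nu\times\nu)$-measure at most $8\cdot2^{-\tau\delta^2/(144M^4)}$.

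For the first choice of $w$ we have $\norm{w_0}^2\ge\eta^2/4$, by (b), and for the second we have $w_0=0$. Since $\abs\Gamma\le9M^2$ on $\Lambda\times\Lambda$, it follows that
\begin{equation*}
\E_{\nu\times\nu}\,(1+\abs\Gamma)1_{\mathcal B}\le16(1+9M^2)\,2^{-\tau\delta^2/(144M^4)}.
\end{equation*}
The numbers $M$ and $\delta$ depend only on $\eta$ and $r$. Taking $\tau$ to be a sufficiently large constant multiple of $\lambda$ gives both (c) and the stated bound on $\nu$.
\end{proof}

\subsection{Enlarging a set of return times}

Fix $\lambda\ge1$, and take $\nu$ and $J$ from Lemma~\ref{regular}. We say that a nonempty finite set $W$ of integers has {\it level} $\ell$ if
\begin{equation*}
\E_{w\in W}\abs{\phi(2w)}^2\ge2^{-\ell}.
\end{equation*}
Put $\ell_0=\log(16/\eta^2)$. By Lemma~\ref{regular}(a), the set $Y$ has level $\ell_0$.

\begin{lemma}\label{step}
Suppose that $W\subseteq[-T',T']$ has level $\ell$, where $T'\ge T$ and $\ell_0\le\ell\le\lambda/(8n)$. Then there is a set $Z\subseteq[-4nT',4nT']$ of level $4n\ell$ with
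\begin{equation*}
\log\abs Z\ge\log\abs W+\Bigl(\frac r2-2\Bigr)k-C_2\lambda.
\end{equation*}
\end{lemma}
\begin{proof}
Put $\ell'=4n\ell$, so that $\lambda\ge2\ell'$. Let $B=\{t_j:j\in J\}$, and define
\begin{align*}
Z&=\{z\in\Z:\abs z\le4nT',\ \abs{\phi(2z)}^2\ge2^{-\ell'}\},\\
L(t)&=\{t_j:j\in J,\ \abs{g_j(t)}^2\ge2^{-\ell'-6}\}.
\end{align*}
Applying \eqref{bessel} to $f(\theta)=e^{-\im t\theta}\nu(\theta)/\mu(\theta)$ gives $\sum_j\abs{g_j(t)}^2\le2^{C_1\lambda}$. So $\abs{L(t)}\le2^{-\kappa}\abs B$, where
\begin{equation}\label{kappa}
\kappa=\log\abs B-C_1\lambda-\ell'-6\ge k-O(\lambda).
\end{equation}
For $i=1,\dots,n$, choose $u_i,u_i'$ uniformly from $B$ and $w_i,w_i'$ uniformly from $W$, all independently. Put $y_i=w_i-w_i'-u_i'$ and $s=\sum_i(u_i+y_i)$. No $y_i$ takes any value with probability greater than $1/\abs W$. We shall show that the event \eqref{event} has probability at least $2^{-\ell'}$. It then follows that $Z$ is nonempty, hence of level $\ell'$, and the bound on $\abs Z$ follows from Lemma~\ref{entropy} and \eqref{kappa}.

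Let $K_W(\theta,\theta')=\E_{w\in W}e^{-2\im w(\theta-\theta')}$. Expanding the square gives
\begin{equation}\label{rho}
\rho:=\E\abs{\phi(2s)}^2=\E_{\nu\times\nu}\abs{K_W}^{2n}\abs K^{2n}.
\end{equation}
Since $W$ has level $\ell$, we have $\E_{\nu\times\nu}K_W\ge2^{-\ell}$, and so $\E_{\nu\times\nu}\abs{K_W}^{2n}\ge2^{-2n\ell}$. Outside $\mathcal B$ we have $\abs K\ge\eta^2/8\ge2^{1-\ell}$. Therefore
\begin{equation}\label{rholower}
\rho\ge2^{2n(1-\ell)}\bigl(2^{-2n\ell}-2^{-\lambda}\bigr)\ge8\cdot2^{-\ell'}.
\end{equation}

Fix $i$ and write $u_i=t_j$, so that $j$ is uniform on $J$ and independent of $s-u_i$. Let $\mathcal F_i$ be the event that
\begin{equation*}
\abs{g_j(2s-u_i)}<\tfrac18\abs{\phi(2s)}.
\end{equation*}
On $\mathcal F_i$, the difference \eqref{error} has modulus at least $\frac12\abs{\phi(2s)}$. Hence
\begin{align*}
\E\,\abs{\phi(2s)}^21_{\mathcal F_i}
&\le4\,\E\,\bigl|\E_\nu f_j(\theta)e^{-2\im(s-u_i)\theta}\bigr|^2\\
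&=4\,\E_{\nu\times\nu}\Bigl[\Gamma(\theta,\theta')\,\E\, e^{-2\im(s-u_i)(\theta-\theta')}\Bigr]\\
&\le4\,\E_{\nu\times\nu}\abs\Gamma\,\abs{K_W}^{2n}\abs K^{2n-1}.
\end{align*}
Outside $\mathcal B$ we have $\abs\Gamma\le\abs K/(32n)$. By \eqref{rho} and Lemma~\ref{regular}(c),
\begin{equation*}
\sum_{i=1}^n\E\,\abs{\phi(2s)}^21_{\mathcal F_i}\le\frac\rho8+4n2^{-\lambda}\le\frac\rho8+2^{-\ell'}\le\frac\rho4.
\end{equation*}
The outcomes with $s\notin Z$ contribute at most $2^{-\ell'}\le\rho/8$ to $\E\abs{\phi(2s)}^2$. As $\abs\phi\le1$, the probability that $s\in Z$ and no $\mathcal F_i$ occurs is at least $5\rho/8$, which exceeds $2^{-\ell'}$ by \eqref{rholower}. In that case $u_i\in L(2s-u_i)$ for every $i$, as required.
\end{proof}

\subsection{Proof of Proposition~\ref{integer}}

We have $T\ge1$, so $\abs Y\le2T$. By adjusting $c$, we may therefore assume that $k$ is large in terms of $\eta$ and $\zeta$. We may also assume $C_2\ge1$. Take $\lambda=k/C_2$, and let $m$ be the largest integer with $2(4n)^m\ell_0\le\lambda$. Then $(4n)^m\le k$ and
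\begin{equation*}
m\ge\frac{\log k}{\log(4n)}-O(1).
\end{equation*}
Starting from $Y$, apply Lemma~\ref{step} a total of $m$ times. Each application increases the logarithm of the size by at least $(r/2-3)k$, and the final set consists of integers in $[-kT,kT]$. Thus
\begin{equation*}
\log(3kT)\ge\log\abs Y+\frac{r/2-3}{\log(4n)}\,k\log k-O(k).
\end{equation*}
The proposition now follows from \eqref{choice}.\qed

\section{Optimal state transfer among corner vertices}\label{upper}

Like the examples of Chan and Sin \cite{CS}, ours are cartesian products whose factors have rationally independent frequencies. We use complete bipartite factors in place of paths, so that each factor contributes a single frequency.

\subsection{$X=K_{2,p_0}\square\cdots\square K_{2,p_{k-1}}$}

Let $p_0,\dots,p_{k-1}$ be distinct odd primes, let $A$ be the adjacency matrix of $X$, and put $\omega_l=\sqrt{p_l/2}$. Label the two vertices of degree $p_l$ in $K_{2,p_l}$ by $0$ and $1$. We call the vertices of $X$ in $\{0,1\}^k$ its {\it corners}.

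In $K_{2,p_l}$, the vector $e_0-e_1$ has eigenvalue $0$, and $e_0+e_1$ is the sum of two eigenvectors of equal length with eigenvalues $\pm2\omega_l$. So the $(0,0)$-entry of the transition matrix is $\cos^2\omega_lt$ and the $(1,0)$-entry is $-\sin^2\omega_lt$. The transition matrix of $X$ is the tensor product of those of its factors. If $x$ and $x'$ are corners and $z_l=\abs{x_l-x_l'}$, it follows that
\begin{equation}\label{corner}
\abs{U(t)_{x',x}}^2=\prod_{l=0}^{k-1}\cos^4\Bigl(\omega_lt-\frac{\pi z_l}2\Bigr).
\end{equation}
We also have $\norm A=2\sum_l\omega_l$.

\begin{lemma}\label{class}
The corners of $X$ form a PGST-equivalence class.
\end{lemma}
\begin{proof}
The $\omega_l$ are linearly independent over $\Q$. By Kronecker's theorem, the points $(\omega_lt)_l$ with $t\ge0$ are dense in $(\R/\pi\Z)^k$. So \eqref{corner} has supremum $1$. Any other vertex of $X$ has a coordinate among the $p_l$ vertices of degree two in some factor. By symmetry, it is reached from a corner with probability at most $1/p_l$.
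\end{proof}

\begin{lemma}\label{fast}
Let $k\ge1$ and $0<\eps\le\frac12$. The primes can be chosen so that, for any two corners $x$ and $x'$, there is $t\ge0$ with
\begin{equation*}
\abs{U(t)_{x',x}}^2>1-\eps\qquad\text{and}\qquad\norm A\,t<5(20k/\eps)^{(k-1)/2}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $M$ be the least even integer with $M-1\ge\pi\sqrt{k/(2\eps)}$. Since $k/(2\eps)\ge1$, we have $M\ge6$ and
\begin{equation*}
M\le(\pi+3)\sqrt{k/(2\eps)}<\sqrt{20k/\eps}.
\end{equation*}
With $z$ as in \eqref{corner}, take $t=\frac{\pi}{2\omega_0}\sum_iz_iM^i$.

Suppose for the moment that $\omega_l/\omega_0=M^{-l}$ for all $l$. As $M$ is even,
\begin{equation*}
\omega_lt-\frac{\pi z_l}2\equiv\frac\pi2\sum_{i<l}z_iM^{i-l}\pmod\pi.
\end{equation*}
The right side is zero for $l=0$, and always lies between $0$ and $\pi/(2(M-1))$. Using $\cos^4\alpha\ge1-2\alpha^2$, we find that \eqref{corner} is at least
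\begin{equation*}
1-\frac{(k-1)\pi^2}{2(M-1)^2}>1-\eps.
\end{equation*}
Moreover, $2t\sum_l\omega_l\le\pi(6/5)^2M^{k-1}<5M^{k-1}$.

There are finitely many $z$, and for each of them both quantities are continuous functions of the ratios $\omega_l/\omega_0$. So the strict inequalities persist when these ratios are close enough to $M^{-l}$. By the prime number theorem, there are distinct odd primes with all the ratios $p_l/p_0$ arbitrarily close to $M^{-2l}$.
\end{proof}

The graph in Lemma~\ref{fast} depends on $\eps$. The next lemma shows that the exponent $(k-1)/2$ cannot be increased even for a fixed graph. It is not needed for Theorem~\ref{main}.

\begin{lemma}
Fix $k\ge2$, the primes $p_l$, and $\zeta>0$. As $\eps\to0$, any corner of $X$ is reached from any other with probability at least $1-\eps$ in time $O(\eps^{-(k-1)/2-\zeta})$.
\end{lemma}
\begin{proof}
Put $\omega=(\omega_l)_l$ and $\tau=k-1+2\zeta$. The $\omega_l$ are real algebraic numbers, linearly independent over $\Q$. By Schmidt's theorem \cite{S}, there is $c>0$ such that $\abs{m\cdot\omega}\ge c\norm m^{-\tau}$ for all nonzero $m\in\Z^k$. For a vector satisfying such an inequality with $\tau>k-1$, there is $C$ such that $\{t\omega:0\le t\le C\delta^{-\tau}\}$ is $\delta$-dense in $(\R/\pi\Z)^k$ for all small $\delta>0$; this is the ergodization estimate of \cite{BGW}. Take $\delta=\sqrt{\eps/(2k)}$ and use \eqref{corner}.
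\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Part (2) follows from Lemmas~\ref{class} and \ref{fast}, on taking any $N$ corners as recipients.

For part (1), consider an $(N,\eps)$-scheme of duration $T$, with $\eps\le\eps_0$. Since $N\ge2$ we have $A\ne0$, and we rescale so that $\norm A=1$. Put $\eta=\frac12(\frac12-\eps_0)$ and $h=\eta/16$, and let $Y$ be given by Lemma~\ref{digits} with $\rho=\eta/8$.

Round each $t_j$ and each element of $Y$ down to a multiple of $h$. The transfer probabilities change by at most $2h$, so they remain at least $\frac12+\eta$. The elements of $Y$ remain distinct, because $h<\frac18$. They now satisfy $d(2y)\le\eta/4$, and hence $\abs{U(2y)_{a,a}}\ge1-\eta/4$.

Replace $A$ by $hA$ and divide all these times by $h$. They become integers in $[0,kT/(h\sqrt\eps)]$. Proposition~\ref{integer}, with $\zeta/2$ in place of $\zeta$, gives
\begin{equation*}
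\frac{kT}{h\sqrt\eps}\ge c\Bigl(\frac{\eta}{192\sqrt\eps}\Bigr)^kk^{(1/2-\zeta/2)k}.
\end{equation*}
That is,
\begin{equation*}
T\ge\Bigl[\frac{ch}k\Bigl(\frac{\eta\,k^{\zeta/2}}{192}\Bigr)^k\Bigr]\,k^{(1/2-\zeta)k}\,\eps^{-(k-1)/2}.
\end{equation*}
The factor in square brackets is positive and tends to infinity with $k$. It is therefore bounded below by a positive constant depending only on $\eps_0$ and $\zeta$.\qed

\section{State transfer in linear time}\label{half}

We end by showing that the superpolynomial growth disappears exactly at probability $\frac12$. The complex example below is the logarithm of a cyclic permutation, a known construction discussed in \cite{K}. The real example is the same operator in a different basis.

\begin{theorem}\label{linear}
For $N\ge2$ and $\frac12\le\eps<1$ we have
\begin{equation*}
\tfrac18(1-\eps)^{3/2}N-1\le T(N,\eps)\le\pi(N-1).
\end{equation*}
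If complex Hermitian matrices are allowed, then duration at most $\pi(N-1)$ is possible with $\eps=0$.
\end{theorem}
\begin{proof}
Put $F=1-\eps$, and consider a scheme of duration $T$ with $\norm A=1$. On the interval $[t_j,t_j+\sqrt F/2]$ we have $\abs{U(t)_{b_j,a}}^2\ge F/4$. Integrating $\sum_j\abs{U(t)_{b_j,a}}^2\le1$ over $[0,T+1]$ gives the lower bound.

Let $q=2N-1$. Consider the complex functions on $\{-(N-1),\dots,N-1\}$ with the standard inner product, and let $D$ be multiplication by $2\pi x/q$. Then $\norm D<\pi$. The functions $v_j(x)=q^{-1/2}e^{-2\pi\im jx/q}$, for $\abs j\le N-1$, form an orthonormal basis, and $\exp(-\im jD)v_0=v_j$. The matrix of $D$ in this basis is Hermitian, and has perfect state transfer from $v_0$ to $v_j$ at time $j$, for $j=0,\dots,N-1$. This proves the last assertion.

The functions
\begin{equation*}
v_0,\qquad\frac{v_j+v_{-j}}{\sqrt2},\qquad\frac{v_j-v_{-j}}{\im\sqrt2}\qquad(1\le j\le N-1)
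\end{equation*}
are real and also form an orthonormal basis. The matrix $A$ of $D$ in this basis is real and symmetric. The walk started at $v_0$ is at $v_0$ at time $0$, and is at $(v_j+v_{-j})/\sqrt2$ with probability exactly $\frac12$ at time $j$. This is an $(N,\frac12)$-scheme of duration less than $\pi(N-1)$.
\end{proof}

In the real example, the other half of the probability at time $j$ is also carried by a single vertex. Recipients who each control two vertices can therefore be reached with certainty in linear time. So the restriction to one vertex per recipient, which is part of the definition of state transfer, is essential to Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{BTT} A. Ballif, C. Tamon and G. Tucker, {\it Controlling quantum state transfer in rooted products}, arXiv:2609.14537.

\bibitem{BCGS} L. Banchi, G. Coutinho, C. Godsil and S. Severini, {\it Pretty good state transfer in qubit chains---the Heisenberg Hamiltonian}, J. Math. Phys. {\bf 58} (2017), 032202.

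\bibitem{BGW} J. Bourgain, F. Golse and B. Wennberg, {\it On the distribution of free path lengths for the periodic Lorentz gas}, Comm. Math. Phys. {\bf 190} (1998), 491--508.

\bibitem{CFG} S. Cameron, S. Fehrenbach, L. Granger, O. Hennigh, S. Shrestha and C. Tamon, {\it Universal state transfer on graphs}, Linear Algebra Appl. {\bf 455} (2014), 115--142.

\bibitem{CS} A. Chan and P. Sin, {\it Pretty good state transfer among large sets of vertices}, arXiv preprint, May 2023.

\bibitem{CGK} E. Connelly, N. Grammel, M. Kraut, L. Serazo and C. Tamon, {\it Universality in perfect state transfer}, arXiv:1701.04145.

\bibitem{CT} T. M. Cover and J. A. Thomas, {\it Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{E} R. Eldan, {\it Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation}, arXiv:1811.11530.

\bibitem{G} C. Godsil, {\it State transfer on graphs}, Discrete Math. {\bf 312} (2012), 129--147.

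\bibitem{GMT} B. Green, F. Manners and T. Tao, {\it Sumsets and entropy revisited}, arXiv:2306.13403.

\bibitem{K} A. Kay, {\it Basics of perfect communication through quantum networks}, Phys. Rev. A {\bf 84} (2011), 022337.

\bibitem{K2} A. Kay, {\it The limits of quantum state transfer for field-free Heisenberg chains}, arXiv:1906.06223.

\bibitem{PB} H. Pal and B. Bhattacharjya, {\it Pretty good state transfer on some NEPS}, Discrete Math. {\bf 340} (2017), 746--752.

\bibitem{S} W. M. Schmidt, {\it Simultaneous approximation to algebraic numbers by rationals}, Acta Math. {\bf 125} (1970), 189--201.

\bibitem{SFO} P. Serra, A. Ferr\'on and O. Osenda, {\it The scaling law of the arrival time of spin systems that present pretty good transmission}, arXiv:2309.02207.

\bibitem{ZFK} Z. Zimbor\'as, M. Faccin, Z. K\'ad\'ar, J. Whitfield, B. Lanyon and J. Biamonte, {\it Quantum transport enhancement by time-reversal symmetry breaking}, Sci. Rep. {\bf 3} (2013), 2361.

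\end{thebibliography}

\end{document}
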